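\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\fff}{\mathfrak{f}}

\begin{document}

\title[Growth of the diagonal coinvariant ring]{The order of growth of the diagonal coinvariant ring of the type B Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the dimension of the diagonal coinvariant ring of type $B_n$ exceeds Gordon's bound $(2n+1)^n$ by at least a fixed positive multiple of $(2n+1)^n$ for $n\geq5$, and that it is always less than $1.161\,(2n+1)^n$. We prove estimates of the same kind for all the groups $G(\ell,m,n)$ with $\ell\geq2$. These disprove an asymptotic conjecture of Griffeth in each of its cases.
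\end{abstract}

\maketitle

\section{Introduction}

\subsection{Diagonal coinvariant rings and the error term}
Let $W$ be an irreducible reflection group of rank $n$. It acts on $R=\CC[x_1,\dots,x_n,y_1,\dots,y_n]$, with the two sets of variables spanning the reflection representation and its dual. The \emph{diagonal coinvariant ring} is $R_W=R/I_W$, where $I_W$ is generated by the invariants of positive degree. For the symmetric group $S_{n+1}$, Haiman \cite{Hai2} proved that $\dim(R_W)=(n+2)^n$. For a real group with Coxeter number $h$ he conjectured \cite{Hai}, and Gordon proved \cite{Gor}, that
$$\epsilon(W)=\dim(R_W)-(h+1)^n$$
is non-negative. Haiman's calculations for $B_4$, $B_5$ and $D_4$ show that it can be positive.

In type $B_n$, where $h=2n$, Ajila and Griffeth \cite{AjGr} obtained a lower bound for $\epsilon(W)$ asymptotic to $n^2/4$. This appears to be the best bound in the literature; see \cite{JiLe} and \cite[Remark 9.5]{Obl} for recent accounts. They expected $\epsilon(W)$ to be very small in comparison with $(h+1)^n$. Our main theorem shows that the two have the same order of growth. We write $\mathrm{Bell}_k$ for the number of set partitions of a set with $k$ elements.

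\begin{theorem}\label{main}
For all $n\geq5$,
$$\binom n5(2n-8)^{n-5}\ \leq\ \epsilon(W(B_n))\ \leq\ \sum_{k=0}^n\binom nk\mathrm{Bell}_k\,(2n)^{n-k}-(2n+1)^n.$$
Consequently
$$\liminf_{n\to\infty}\frac{\epsilon(W(B_n))}{(2n+1)^n}\geq\frac{e^{-9/2}}{3840}\quad\text{and}\quad\frac{\epsilon(W(B_n))}{(2n+1)^n}<e^{\sqrt e-3/2}-1<0.161.$$
\end{theorem}

For $n=6,7,8$ the lower bound is $24$, $756$, $28672$, where \cite{AjGr} gives $3$, $6$, $8$. We know of no earlier upper bound of order $(2n+1)^n$.

The proof applies to the whole family $G(\ell,m,n)$, for $\ell\geq2$ and $m$ dividing $\ell$. This group consists of the monomial matrices whose non-zero entries are $\ell$th roots of unity with product an $(\ell/m)$th root of unity. Types $B_n$ and $D_n$ are $G(2,1,n)$ and $G(2,2,n)$. Put
$$g=\ell(n-1)+2\ell/m-2\quad\text{and}\quad\epsilon(W)=\dim(R_W)-(g+1)^n,$$
so that $g=h$ in types B and D. Griffeth \cite{Gri} proved that $\epsilon(W)\geq0$, and conjectured that $\dim(R_W)/(g+1)^n\to1$ as $n\to\infty$ for each fixed $\ell\geq2$ and $m$ (Conjecture 1.1 of the arXiv version).

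\begin{theorem}\label{general}
Fix $\ell\geq2$ and a divisor $m$ of $\ell$. There are constants $0<c<C$ such that
$$c\,(g+1)^n\leq\epsilon(G(\ell,m,n))\leq C\,(g+1)^n\quad\text{for all $n\geq7$.}$$
\end{theorem}

So the conjecture is false for every $\ell$ and $m$, although it is correct up to a bounded factor. We do not determine the best constants, nor whether $\dim(R_W)/(g+1)^n$ converges.

\subsection{The strategy}
The method of \cite{AjGr} compares characters of different modules for the rational Cherednik algebra. We work instead with the relations of $R_W$. Put $z_i=x_iy_i$. We filter $R_W$ so that the subquotients are cyclic $\CC[z]$-modules indexed by $\mu\in\ZZ^n$. Explicit relations bound these by complete intersections, and counting maps from a finite set to itself then gives the upper bound.

For the known quotient of dimension $(2n+1)^n$ we determine the subquotients exactly: they are Solomon--Terao algebras of chordal graphs. One family of their relations fails in $R_W$, beginning in rank four. We detect this failure on many four-element sets of variables at once, and show that the contributions are independent. This gives the lower bound.

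The closest precedent is the work of Carlsson and Oblomkov \cite{CaOb}, who used affine Schubert calculus to construct a filtration of the type A ring with subquotients governed by Hessenberg varieties. The leading coefficients of our relations are variants of the polynomials of \cite{AHHM}. Solomon--Terao algebras and their behavior under deletion come from \cite{AHMMS} and \cite{AMMN}, and the version we need was used for superspace coinvariants in \cite{ACKMR}. Our product formulas are relatives of the schedule formula of Haglund and Loehr \cite{HaLo}, and we sum them by an argument in the style of Joyal \cite{Joy}.

\section{Proof of the upper bounds}

\subsection{Outline}
We first state Theorem \ref{precise}, which implies both theorems above. We then introduce the filtration and the graph algebras, and prove part (a). Parts (b) and (c) are proved in Section \ref{lower}. Throughout, $\ell\geq2$ and $[n]=\{1,\dots,n\}$. For $U\subseteq[n]$ we write $x_U=\prod_{j\in U}x_j$, and similarly for other letters.

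\subsection{The explicit estimates}

\begin{theorem}\label{precise}
Let $W=G(\ell,m,n)$.
\begin{itemize}
\item[(a)] We have $\dim(R_W)\leq\exp(e(\ell-1)/2)\,(\ell n)^n$. If $\ell=2$, then
$$\dim(R_W)\leq\sum_{k=0}^n\binom nk\mathrm{Bell}_k\,(2n)^{n-k}<e^{\sqrt e-3/2}(2n+1)^n.$$
\item[(b)] If $m=1$ and $n\geq5$, then $\epsilon(W)\geq\binom n5(\ell(n-4))^{n-5}$.
\item[(c)] If $m>1$ and $n\geq7$, then $\epsilon(W)\geq14\binom n7(\ell(n-6))^{n-7}$.
\end{itemize}
\end{theorem}

The bound in (b) is asymptotic to $e^{-4}(\ell n)^n/(120\ell^5)$. The bound in (c) and the number $(g+1)^n$ are also asymptotic to positive multiples of $(\ell n)^n$, and in particular $(2n+1)^n\sim e^{1/2}(2n)^n$. Theorems \ref{main} and \ref{general} follow.

\subsection{The filtration}
The ring $R$ is a free module over $\CC[z]=\CC[z_1,\dots,z_n]$, with basis
$$u^\mu=\prod_ix_i^{\max(\mu_i,0)}y_i^{\max(-\mu_i,0)}\quad\text{for $\mu\in\ZZ^n$.}$$
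The elements of $\CC[z]u^\mu$ have \emph{weight} $\mu$, and weights add under multiplication. Fix real numbers $1/2>\eta_1>\dots>\eta_n>0$ such that $1,\eta_1,\dots,\eta_n$ are linearly independent over $\QQ$. Given $\mu$, the \emph{position} of $i$ is $p_i=\mu_i+\eta_i$. We order the weights by the value of $E(\mu)=\sum_ip_i^2$. This is a total order in which each weight has finitely many predecessors. We will also use these constructions for subsets of $[n]$, with the inherited $\eta_i$.

Let $R_{<\mu}$ be the span of the monomials of weight less than $\mu$. For a homogeneous ideal $I$ of $R$, define a homogeneous ideal of $\CC[z]$ by
$$J_\mu(I)=\{f\in\CC[z]\ |\ fu^\mu\in I+R_{<\mu}\}.$$
Then
\begin{equation}\label{dimsum}
\dim(R/I)=\sum_\mu\dim(\CC[z]/J_\mu(I)).
\end{equation}

\begin{lemma}\label{product}
Split $[n]$ into two parts, and write $R=R'\otimes R''$ and $\mu=(\mu',\mu'')$ accordingly. Let $I'\subseteq R'$ and $I''\subseteq R''$ be homogeneous ideals with $I\subseteq I'R+I''R$. Then $J_\mu(I)$ lies in the ideal generated by $J_{\mu'}(I')$ and $J_{\mu''}(I'')$.
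\end{lemma}

\begin{proof}
Multiplication by $u^\mu$ embeds $\CC[z']/J_{\mu'}(I')\otimes\CC[z'']/J_{\mu''}(I'')$ in
$$R'/(I'+R'_{<\mu'})\otimes R''/(I''+R''_{<\mu''}).$$
The projection of $R$ onto this space kills $I$. It also kills $R_{<\mu}$, since $E$ is the sum of the corresponding functions for the two parts.
\end{proof}

\subsection{Relations}
Put $z_0=0$. For disjoint sets $T\subseteq[n]$ and $K\subseteq[n]\cup\{0\}$, define
$$P_K(\zeta)=\prod_{k\in K}(\zeta-z_k)\quad\text{and}\quad F(T,K)=\sum_{j\in T}P_K(z_j).$$
A \emph{cut} for $\mu$ is a decomposition $[n]=T\sqcup K\sqcup B$ such that $p_j-p_b>\ell$ for all $j\in T$ and $b\in B$. Lowering $\mu_j$ by $\ell$ and raising $\mu_b$ by $\ell$ decreases $E$ by $2\ell(p_j-p_b-\ell)$. So if $1_U$ denotes the indicator vector of $U$, then
\begin{equation}\label{moves}
\mu-\ell1_T+\ell1_U<\mu\quad\text{for $U\subseteq T\cup B$ with $|U|=|T|$ and $U\neq T$.}
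\end{equation}

\begin{lemma}\label{relations}
Let $W=G(\ell,1,n)$ and let $(T,K,B)$ be a cut for $\mu$.
\begin{itemize}
\item[(a)] If $x_T^\ell$ divides a monomial $z^\kappa u^\mu$, then $z^\kappa F(T,K)\in J_\mu(I_W)$.
\item[(b)] If $y_B^\ell$ divides $u^\mu$, then $F(B,K)\in J_\mu(I_W)$.
\item[(c)] If $B=\emptyset$, then $F(T,K\cup\{0\})\in J_\mu(I_W)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $S=T\cup B$ and $t=|T|$. Let $e_a$ be the $a$th elementary symmetric function of the $x_j^\ell$ with $j\in S$. Then
$$\sum_{\substack{U\subseteq S\\|U|=t}}x_U^\ell\sum_{j\in U}P_K(z_j)=\sum_{a=1}^t(-1)^{a-1}e_{t-a}\sum_{j\in S}x_j^{\ell a}P_K(z_j).$$
Since $P_K(z_k)=0$ for $k\in K$, the last sum may be extended over all $j\in[n]$. It is then a $\CC[z]$-linear combination of the invariants $\sum_jx_j^{\ell a}z_j^b$. So the left side lies in $I_W$. Multiply it by $z^\kappa u^\mu/x_T^\ell$. The term $U=T$ becomes $z^\kappa F(T,K)u^\mu$, and the others have lower weight by \eqref{moves}. This proves (a). The same argument with $y$ and $B$ in place of $x$ and $T$ proves (b). The polynomial in (c) is $\sum_{j=1}^nz_jP_K(z_j)$, which is a combination of the invariants $\sum_jz_j^b$ with $b\geq1$.
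\end{proof}

\subsection{Algebras attached to graphs}\label{graphs}
Let $\Gamma$ be a simple graph on $[n]\cup\{0\}$, with \emph{root} $0$. Let $D(\Gamma)$ be the module of all $\theta\in\CC[z]^n$ such that $z_j-z_k$ divides $\theta_j-\theta_k$ for each edge $jk$, where $\theta_0=0$. Put
$$|\theta|=\sum_j\theta_j,\qquad\aaa(\Gamma)=\{|\theta|\ :\ \theta\in D(\Gamma)\},\qquad A(\Gamma)=\CC[z]/\aaa(\Gamma).$$
Suppose that every neighbor of $T\subseteq[n]$ outside $T$ lies in $K$. Then for each $a\geq0$ the vector with entries $z_j^aP_K(z_j)$ for $j\in T$, and $0$ elsewhere, lies in $D(\Gamma)$.

List the vertices in some order ending with $0$, and let $K_i$ be the set of neighbors of $i$ that come later than $i$. We call homogeneous elements $\theta^1,\dots,\theta^n$ of $D(\Gamma)$ \emph{triangular} if $\theta^i_j=0$ for $j$ later than $i$, and
$$\theta^i_i=\prod_{k\in K_i}(z_i-z_k)^{a_{ik}}\quad\text{with all $a_{ik}\geq1$.}$$

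\begin{lemma}\label{triangular}
For a triangular family, the ideal $(|\theta^1|,\dots,|\theta^n|)$ has codimension $\prod_i\deg(\theta^i)$ as a subspace of $\CC[z]$. If all $a_{ik}=1$, then the family is a basis of $D(\Gamma)$ and this ideal is $\aaa(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\xi$ be a common zero of the $|\theta^i|$, and put $\xi_0=0$. Keep only the edges $jk$ with $\xi_j=\xi_k$, and call the resulting components blocks. Each $\theta^i(\xi)$ is constant on blocks. Suppose there is more than one block, and let $C$ be the block whose last vertex $i$ is earliest. Every other block contains a vertex later than $i$, so $\theta^i(\xi)$ vanishes outside $C$. Since $K_i$ is disjoint from $C$, we have $\theta^i_i(\xi)\neq0$. Hence $|\theta^i|(\xi)=|C|\,\theta^i_i(\xi)\neq0$, a contradiction.

So there is just one block, and $\xi=0$. If all the degrees are positive, the $|\theta^i|$ form a regular sequence and the formula follows. If some $\theta^i$ has degree zero, then it takes the value $1$ at $i$ and $0$ at the root, which is impossible with one block. In that case there is no common zero and the formula holds again.

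Finally, let $\theta\in D(\Gamma)$ and let $i$ be the last vertex with $\theta_i\neq0$. Then $P_{K_i}(z_i)$ divides $\theta_i$. If all $a_{ik}=1$, we may subtract a multiple of $\theta^i$ and use induction.
\end{proof}

A graph is \emph{chordal} if it has an ordering for which all the $K_i$ are cliques. Such an ordering may be chosen to end at any given vertex \cite{Dir}. Choose one ending at $0$, and let $T_i$ be the component of $i$ in the subgraph induced on $i$ and the earlier vertices. Any neighbor $k$ of $T_i$ outside $T_i$ lies in $K_i$. Indeed, $k$ is later than $i$, and a path from $i$ to $k$ through $T_i$ can be shortened by omitting its earliest interior vertex. So the pairs $(T_i,K_i)$ give a triangular basis of $D(\Gamma)$, and
$$\dim(A(\Gamma))=w(\Gamma),\quad\text{where}\quad w(\Gamma)=\prod_{i\neq0}|K_i|.$$
The chromatic polynomial of $\Gamma$ is $t\prod_{i\neq0}(t-|K_i|)$, so $w(\Gamma)$ depends on neither the ordering nor the root.

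\begin{lemma}\label{deletion}
Let $\Gamma'$ be obtained from $\Gamma$ by deleting edges, and suppose both graphs are chordal. Let $\Delta$ be the product of the $z_j-z_k$ over the deleted edges. Multiplication by $\Delta$ is an injective map of $\CC[z]$-modules $A(\Gamma')\to A(\Gamma)$.
\end{lemma}

\begin{proof}
We have $D(\Gamma)\subseteq D(\Gamma')$. The matrix $M$ expressing a triangular basis of the first module in one of the second has determinant $\pm\Delta$. By Cramer's rule the map is well defined, and we may assume $A(\Gamma')\neq0$. Now use the following standard fact \cite[Section 2.3]{BrHe}: if $f$ and $f'$ are homogeneous regular sequences of length $n$ in $\CC[z]$ and $f=Mf'$, then $((f):\det M)=(f')$.
\end{proof}

\subsection{The graphs of a weight}\label{weightgraphs}
Let $\Gamma^\circ_\mu$ be the graph on $[n]$ in which distinct $i$ and $j$ are adjacent if $|p_i-p_j|<\ell$. Ordering by decreasing position shows that it is chordal.

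Call $i$ \emph{upper} if $\mu_i\geq1$, \emph{lower} if $\mu_i\leq-\ell$, and \emph{central} otherwise. List first the upper indices by decreasing position, then the lower ones by increasing position, then the central ones in any order, and finally $0$. Let $\phi:\RR\to\ZZ_{\geq0}$ be weakly decreasing and eventually zero. Define $T_i$, $N_i$ and $a_i$ by the following table.
$$\begin{array}{l|l|l|l}
i&T_i&N_i&a_i\\\hline
\text{upper}&\{j\ |\ p_j\geq p_i\}&\{k\ |\ p_i-\ell<p_k<p_i\}&\phi(p_i)\\
\text{lower}&\{j\ |\ p_j\leq p_i\}&\{k\ |\ p_i<p_k<p_i+\ell\}&0\\
\text{central}&[n]\setminus N_i&\{\text{later central indices}\}&1
\end{array}$$
In $\Gamma^\circ_\mu$, the set $N_i$ consists of the later neighbors of $i$, and it contains every neighbor of $T_i$ outside $T_i$. Let $\bbb_{\mu,\phi}$ be the ideal generated by
\begin{equation}\label{generators}
\sum_{j\in T_i}z_j^{a_i}P_{N_i}(z_j)\quad\text{for $i\in[n]$.}
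\end{equation}
Join $0$ to those $i$ with $a_i>0$. If $a_j>0$ for some $j\in T_i$, then $a_i>0$. So the polynomials \eqref{generators} come from a triangular family for this graph, and Lemma \ref{triangular} gives
\begin{equation}\label{schedule}
\dim(\CC[z]/\bbb_{\mu,\phi})=\prod_i(|N_i|+a_i).
\end{equation}
When $\phi$ is the indicator function of $(-\infty,\ell)$, we write $\Gamma_\mu$ for this rooted graph. Its root is adjacent to the $i$ with $|\mu_i|<\ell$. The ordering above shows that $\Gamma_\mu$ is chordal, and in this case $\bbb_{\mu,\phi}=\aaa(\Gamma_\mu)$.

\begin{lemma}\label{count}
We have
\begin{equation}\label{count1}
\sum_{\mu\in\ZZ^n}\dim(\CC[z]/\bbb_{\mu,\phi})=\prod_{i=1}^n\Big(\ell n+\sum_{s\geq1}\phi(s+\eta_i)\Big).
\end{equation}
Moreover, for fixed $j\in[n]$ and $r\in\ZZ$,
\begin{equation}\label{count2}
\sum_{\mu\in\ZZ^n,\ \mu_j=r}w(\Gamma^\circ_\mu)=(\ell n)^{n-1}.
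\end{equation}
\end{lemma}

\begin{proof}
By \eqref{schedule}, the left side of \eqref{count1} counts weights $\mu$ with the following extra data: a permutation $\pi$ of the central indices, and for each other $i$ either a parent $\pi(i)\in N_i$ or one of $a_i$ colors. If $i$ is colored, record $\mu_i$ and its color. Otherwise record $\pi(i)$ and the residue of $\mu_i$ modulo $\ell$. The right side counts the possible records, so we must show that each record arises exactly once.

Passing to the parent of a non-central index moves later in the list. So the central indices must be exactly the periodic points of the partial function $\pi$, and their residues determine their weights. The weights of colored indices are recorded. We determine the others recursively. If the position of $k=\pi(i)$ is known, exactly two integers $\mu_i$ of the recorded residue satisfy $|p_i-p_k|<\ell$, and they put $p_i$ on opposite sides of $p_k$. If $k$ is upper we must take the larger, and if $k$ is lower the smaller. If $k$ is central, exactly one of them makes $i$ central, and we must take the other. In each case this choice makes $i$ non-central with $k\in N_i$. This proves \eqref{count1}.

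The number $w(\Gamma^\circ_\mu)$ counts the ways to choose, for each $i$ except the one of lowest position, a parent $k$ with $p_k<p_i<p_k+\ell$. Such a choice is a rooted tree on $[n]$. There are $n^{n-1}$ rooted trees, and each allows $\ell$ values of $\mu_i-\mu_k$ on each of its $n-1$ edges. These differences and the condition $\mu_j=r$ determine $\mu$. This proves \eqref{count2}.
\end{proof}

\subsection{Proof of Theorem \ref{precise}(a)}
The ring for $G(\ell,m,n)$ is a quotient of the ring for $G(\ell,1,n)$, so we assume $m=1$. Fix $\mu$ and put $J=J_\mu(I_W)$. Consider the exponents $\kappa$ with $0\leq\kappa_i\leq\ell-\mu_i$ if $0<\mu_i<\ell$, and $\kappa_i=0$ otherwise. For each one put
$$D=\{a\ |\ 0<\mu_a<\ell\text{ and }\kappa_a<\ell-\mu_a\}.$$
Adjoin the monomials $z^\kappa$ to $J$ one at a time, in order of decreasing degree, ending with $1$. For $a\in D$ the monomial $z_az^\kappa$ comes before $z^\kappa$. Hence
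\begin{equation}\label{refine}
\dim(\CC[z]/J)\leq\sum_\kappa\dim(\CC[z]/J^\kappa),\quad\text{where}\quad J^\kappa=(J:z^\kappa)+(z_a\ |\ a\in D).
\end{equation}

Let $\mu'$ be the restriction of $\mu$ to $[n]\setminus D$, and put
$$\phi(p)=|\{a\in D\ |\ p_a>p-\ell\}|.$$
We claim that $J^\kappa$ contains the generators \eqref{generators} of $\bbb_{\mu',\phi}$. For lower and central $i$, use parts (b) and (c) of Lemma \ref{relations} with $K=N_i$. For upper $i$, take the cut
$$T=T_i,\qquad K=N_i\cup\{a\in D\ |\ p_a>p_i-\ell\},\qquad B=\{b\ |\ p_b<p_i-\ell\}.$$
Since $T_i$ consists of upper indices outside $D$, the monomial $x_T^\ell$ divides $z^\kappa u^\mu$. So $F(T,K)\in(J:z^\kappa)$ by Lemma \ref{relations}(a). Setting $z_a=0$ for $a\in D$ gives the required generator.

A pair $(\mu,\kappa)$ is determined by $D$, the pairs $(\mu_a,\kappa_a)$ for $a\in D$, and $\mu'$. There are $\binom\ell2$ possibilities for each $(\mu_a,\kappa_a)$. Fix everything except $\mu'$. For $i\notin D$ we have
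$$\sum_{s\geq1}\phi(s+\eta_i)=\sum_{a\in D}(\mu_a+\ell-1)+|\{a\in D\ |\ a<i\}|.$$
By \eqref{count1}, the sum over $\mu'$ of the corresponding terms of \eqref{refine} is therefore at most
\begin{equation}\label{Dterm}
\prod_{i\notin D}\Big(\ell n+\sum_{a\in D}(\mu_a-1)+|\{a\in D\ |\ a<i\}|\Big).
\end{equation}
If $|D|=d$, this is at most $(\ell n+\ell d)^{n-d}\leq e^d(\ell n)^{n-d}$. So by \eqref{dimsum},
$$\dim(R_W)\leq\sum_{d\geq0}\frac{n^d}{d!}\binom\ell2^de^d(\ell n)^{n-d}=\exp(e(\ell-1)/2)\,(\ell n)^n.$$

If $\ell=2$, then $(\mu_a,\kappa_a)=(1,0)$ for all $a\in D$. The sum of \eqref{Dterm} over $D$ then counts the ways to distribute $1,\dots,n$ in turn among $2n$ labeled boxes and any number of unlabeled non-empty blocks, where $D$ is the set of elements that start a block. This number is $\sum_k\binom nk\mathrm{Bell}_k(2n)^{n-k}$. Put $s=n/(2n+1)<1/2$. By Dobi\'nski's formula $\mathrm{Bell}_k=e^{-1}\sum_{j\geq0}j^k/j!$, the number equals
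$$e^{-1}\sum_{j\geq0}\frac{(2n+j)^n}{j!}\leq(2n+1)^ne^{-1}\sum_{j\geq0}\frac{e^{s(j-1)}}{j!}=(2n+1)^n\exp(e^s-1-s).$$
The function $e^s-1-s$ is increasing for $s>0$, which completes the proof.\qed

\section{Proof of the lower bounds}\label{lower}

\subsection{Outline}
We construct an ideal $I_L\supseteq I_W$ with $\dim(R/I_L)=(g+1)^n$ and find additional relations in it. We show that one of them fails in $R_W$ for $n=4$, and then propagate this failure to higher rank.

\subsection{The principal quotient}
The existence of a quotient of dimension $(g+1)^n$ is known from \cite{Gor} and \cite{Gri}. We use their method in the elementary case where the Cherednik parameter of the transpositions is zero; compare also \cite{FeLo}.

Put $q=\ell/m$. Let $V$ have basis $v_a$ for $1-q\leq a\leq\ell(n-1)+q-1$, and put $v_a=0$ for other $a$. Thus $\dim(V)=g+1$. Since $\ell$ does not divide $2q-1$, we may choose $\gamma:\ZZ\to\CC$ such that $\gamma(a)-a$ has period $\ell$ and the zeros of $\gamma$ are exactly $1-q$ and $\ell(n-1)+q$. Define operators on the basis of $V$ by
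$$Xv_a=v_{a+1}\quad\text{and}\quad Yv_a=\gamma(a)v_{a-1}.$$
Then $[Y,X]v_a=(\gamma(a+1)-\gamma(a))v_a$, and this scalar depends only on $a$ modulo $\ell$. The operator $Y$ is nilpotent with kernel $\CC v_{1-q}$, and this vector generates $V$ under $X$. So $V$ is simple, and $X$ and $Y$ generate $\mathrm{End}(V)$.

Let $L=V^{\otimes n}$, with $X_i$ and $Y_i$ acting in the $i$th factor, and let
$$\delta=v_0\wedge v_\ell\wedge\dots\wedge v_{\ell(n-1)}\in L.$$
Let $L^{\leq d}$ be spanned by the words of length at most $d$ in the $X_i$ and $Y_i$, applied to $\delta$. This filtration exhausts $L$. A word applied to $\delta$ is an eigenvector of each $[Y_i,X_i]$. So $X_i$ and $Y_i$ induce commuting operators $x_i$ and $y_i$ on $\mathrm{gr}(L)$, and $\mathrm{gr}(L)\cong R/I_L$ for a homogeneous ideal $I_L$.

The $W$-invariants are spanned by $S_n$-orbit sums of monomials whose weights have all entries congruent modulo $\ell$ to a single $s\in\{0,q,\dots,\ell-q\}$. Lift such a sum to an operator by writing $X$'s to the left of $Y$'s. The lift commutes with $S_n$, so it maps $\delta$ into $\Lambda^nV_s$, where $V_s$ is spanned by the $v_a$ with $a\equiv s$. We have $\Lambda^nV_0=\CC\delta$, and $\dim(V_s)=n-1$ for the other values of $s$. Hence $I_W\subseteq I_L$, and \eqref{dimsum} gives
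\begin{equation}\label{error}
\epsilon(W)=\sum_\mu\dim\big(J_\mu(I_L)/J_\mu(I_W)\big).
\end{equation}

\begin{lemma}\label{extra}
Suppose either that $m=1$, $0<r<\ell$ and $\iota=1$, or that $m>1$, $r=q$ and $\iota=0$. For each decomposition $[n]=S\sqcup K$ and each $t\geq1$,
\begin{equation}\label{extrarelation}
\sum_{\substack{U\subseteq S\\|U|=t}}x_U^r\,y_{S\setminus U}^{\ell-r}\sum_{j\in U}z_j^\iota P_K(z_j)\in I_L.
\end{equation}
If $(T,K,B)$ is a cut for $\mu$ with $\mu_j\geq r$ on $T$ and $\mu_j\leq r-\ell$ on $B$, then $\sum_{j\in T}z_j^\iota P_K(z_j)\in J_\mu(I_L)$.
\end{lemma}

\begin{proof}
Let $\Phi_U(t_1,\dots,t_n)$ be the coefficient of $\zeta^{-1}$ in the expansion at infinity of
\begin{equation}\label{rational}
(\zeta-n)^\iota\prod_{k\in K}(\zeta-t_k)\prod_{j\in U}\frac{\zeta-t_j}{\zeta-t_j-1}.
\end{equation}
Writing each fraction as $1+(\zeta-t_j-1)^{-1}$ shows that $\Phi_U$ is a polynomial with top degree part $\sum_{j\in U}t_j^\iota\prod_{k\in K}(t_j-t_k)$. Substitute for $t_i$ the operator $(X_iY_i-\gamma(0))/\ell$, which acts by $a$ when the $i$th tensor factor is $v_{\ell a}$. We claim that
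$$\omega=\sum_{U\subseteq S,\ |U|=t}X_U^r\,Y_{S\setminus U}^{\ell-r}\,\Phi_U\,\delta$$
is zero. Passing to $\mathrm{gr}(L)$ then gives \eqref{extrarelation}.

The terms of $\delta$ are indexed by bijections $\sigma:[n]\to\{0,\dots,n-1\}$. Consider the term of $\omega$ indexed by $U$ and $\sigma$. Suppose first that no $j\in U$ has $\sigma(j)+1\in\sigma(S\setminus U)$. If $\iota=0$ and $\sigma(j)=n-1$ for some $j\in U$, the term vanishes because $X^qv_{\ell(n-1)}=0$. Otherwise all the poles of \eqref{rational} cancel when $t_i=\sigma(i)$, so $\Phi_U$ acts by zero and the term vanishes again.

In each remaining term we have $\sigma(i)=\sigma(j)+1$ for some $j\in U$ and $i\in S\setminus U$. Such a term is a multiple of a basis tensor with equal $i$th and $j$th factors. But $\omega$ is alternating under permutations of $S$, so its coefficient on such a tensor is zero. Hence $\omega=0$.

For the last assertion we may assume $T\neq\emptyset$. Take $S=T\cup B$ and $t=|T|$, multiply \eqref{extrarelation} by $u^\mu/(x_T^ry_B^{\ell-r})$, and apply \eqref{moves}.
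\end{proof}

\begin{proposition}\label{principal}
If $m=1$, then $J_\mu(I_L)=\aaa(\Gamma_\mu)$ for all $\mu$.
\end{proposition}

\begin{proof}
The generators \eqref{generators} of $\aaa(\Gamma_\mu)$ lie in $J_\mu(I_L)$. This follows from Lemma \ref{extra} with $r=\mu_i$ when $0<\mu_i<\ell$, and from Lemma \ref{relations} for all other $i$. By \eqref{count1},
$$\sum_\mu\dim(A(\Gamma_\mu))=(\ell n+\ell-1)^n=\dim(L).$$
So by \eqref{dimsum} all the inclusions are equalities.
\end{proof}

\subsection{The case of four variables}
For $\ell=2$, the next lemma locates in our filtration the extra dimension found by Haiman and explained in \cite{AjGr}.

\begin{lemma}\label{four}
Let $W=G(\ell,1,4)$, let $0<r<\ell$, and put $\nu=(r,r,r-\ell,r-\ell)$. The homomorphism $\CC[z]\to\CC[\tau]/(\tau^2)$ given by $(z_1,z_2,z_3,z_4)\mapsto(\tau,\tau,-\tau,-\tau)$ kills $J_\nu(I_W)$.
\end{lemma}

\begin{proof}
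For $U\subseteq[4]$ put $M_U=x_U^ry_{[4]\setminus U}^{\ell-r}$, and define
$$s_k=\sum_{|U|=k}M_U,\qquad\beta=\sum_{|U|=2}M_U\sum_{j\in U}z_j,\qquad\beta'=\sum_{|U|=2}M_U\sum_{j\notin U}z_j.$$
By \eqref{extrarelation} we have $\beta\in I_L$. We first show that $\beta\notin I_W$.

The ideal $I_W$ is graded by $x$-degree, $y$-degree, and weight modulo $\ell$. A monomial in the same graded piece as $\beta$ is some $M_U$ times a monomial in the $x_i^\ell$, $y_i^\ell$ and $z_i$. Its bidegree is $(2r+1,2(\ell-r)+1)$, so it has one of the forms
\begin{equation}\label{list}
z_iM_U\ \ (|U|=2),\quad y_i^\ell M_U\ \ (|U|=3,\ r=1),\quad x_i^\ell M_U\ \ (|U|=1,\ r=\ell-1).
\end{equation}
Averaging over $S_4$ shows that the symmetric elements of $I_W$ in this piece are spanned by
\begin{align*}
\textstyle(\sum_iz_i)s_2&=\beta+\beta',\\
\textstyle(\sum_iy_i^\ell)s_3&=\textstyle\beta'+\sum_iy_i^\ell M_{[4]\setminus\{i\}}&&\text{(only if $r=1$),}\\
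\textstyle(\sum_ix_i^\ell)s_1&=\textstyle\beta+\sum_ix_i^\ell M_{\{i\}}&&\text{(only if $r=\ell-1$).}
\end{align*}
The polynomials $\beta$, $\beta'$ and the two sums on the right involve disjoint sets of monomials. Hence $\beta\notin I_W$.

Let $\mu$ be a rearrangement of $\nu$. The root of $\Gamma_\mu$ is adjacent to all the other vertices. So $D(\Gamma_\mu)$ is zero in degree zero, and its linear elements are the vectors $(c_jz_j)$ with $c_j$ constant on the components of $\Gamma^\circ_\mu$. If $\mu\neq\nu$, then $\Gamma^\circ_\mu$ is connected, and by Proposition \ref{principal} the linear part of $J_\mu(I_L)$ is spanned by $\sum_iz_i$. If $\mu=\nu$, it is spanned by $z_1+z_2$ and $z_3+z_4$. Since $\sum_iz_i\in J_\nu(I_W)\subseteq J_\nu(I_L)$, it suffices to prove that $z_1+z_2\notin J_\nu(I_W)$.

Suppose otherwise. Since $\beta\in(z_1+z_2)u^\nu+R_{<\nu}$, the element $\beta$ is congruent modulo $I_W$ to a non-zero $f\in R_{<\nu}$ in the same graded piece. Choose $f$ so that its largest weight $\mu$ is as small as possible. A weight in \eqref{list} that is not a rearrangement of $\nu$ is a rearrangement of $(r,r,r,r-2\ell)$ or of $(r+\ell,r-\ell,r-\ell,r-\ell)$. For these, $E$ exceeds $E(\nu)$ by at least $2\ell^2-2\ell>0$. So $\mu$ is a rearrangement of $\nu$ different from $\nu$. As $f\in I_L$, its term of weight $\mu$ is a scalar multiple of $(\sum_iz_i)u^\mu\in I_W$. Subtracting this term contradicts the choice of $f$.
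\end{proof}

\subsection{Propagation}\label{propagation}
In this subsection $W=G(\ell,1,n)$, and we fix $0<r<\ell$. Given $\mu$, call $i$ a \emph{plus} index if $\mu_i=r$ and a \emph{minus} index if $\mu_i=r-\ell$. For each minus index $c$, put
\begin{align*}
T^c&=\{j\ |\ \mu_j>r\}\cup\{\text{plus indices }j<c\},\\
B^c&=\{j\ |\ \mu_j<r-\ell\}\cup\{\text{minus indices }j\geq c\},
\end{align*}
and let $K^c$ consist of the remaining indices. Because the $\eta_i$ decrease, $(T^c,K^c,B^c)$ is a cut. Put $F_c=F(T^c,K^c\cup\{0\})$, and let $\fff_\mu$ be the ideal of $\CC[z]/J_\mu(I_W)$ generated by all the $F_c$. Finally, put $Z(\mu)=\{k\ |\ \mu_k=0\}$.

\begin{proposition}\label{large}
For $n\geq5$ and $n\geq6$ respectively,
$$\sum_\mu\dim(\fff_\mu)\geq\binom n5(\ell(n-4))^{n-5},\qquad\sum_\mu\dim(z_{Z(\mu)}\fff_\mu)\geq2\binom n6(\ell(n-5))^{n-6}.$$
\end{proposition}

\begin{proof}
Fix $\mu$. A \emph{quadruple} is a set $H=\{a<b<c<d\}$ in which $a,b$ are plus indices and $c,d$ are minus indices. Write $\mu\setminus H$ for the restriction of $\mu$ to $[n]\setminus H$. The ideal $I_W$ lies in the ideal generated by the positive degree invariants of the two factors $G(\ell,1,4)$ and $G(\ell,1,n-4)$ determined by $H$. So Lemma \ref{product}, Proposition \ref{principal} and Lemma \ref{four} give a surjection
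$$\rho_H:\CC[z]/J_\mu(I_W)\longrightarrow\CC[\tau]/(\tau^2)\otimes A(\Gamma_{\mu\setminus H}),$$
with $z_a,z_b\mapsto\tau$ and $z_c,z_d\mapsto-\tau$.

\emph{Step 1: the images of the $F_c$.} For any minus index $c$ and any quadruple $H'=\{a'<b'<c'<d'\}$, we claim that
\begin{equation}\label{image}
\rho_{H'}(F_c)=\begin{cases}\pm2\tau z_{K^c}&\text{if $b'<c\leq c'$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The terms of $F_c$ with $j\in T^c\setminus H'$ contribute a combination of the sums
$$\sum_{j\in T^c\setminus H'}z_j^sP_{K^c\setminus H'}(z_j)\quad\text{with $s\geq1$.}$$
These lie in $\aaa(\Gamma_{\mu\setminus H'})$ by \ref{graphs}, since no edge joins $T^c$ to $B^c$. A term with $j\in T^c\cap H'\subseteq\{a',b'\}$ maps to zero if $K^c$ meets $H'$, because $\tau^2=0$. Otherwise it maps to $\tau P_{K^c}(0)$. Now $K^c$ is disjoint from $H'$ exactly when $b'<c\leq c'$, and then both $a'$ and $b'$ lie in $T^c$. This proves \eqref{image}.

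\emph{Step 2: independence.} For a quadruple $H=\{a<b<c<d\}$, put
$$f_H=\prod_{\substack{j\text{ plus}\\j<b,\ j\neq a}}z_j\prod_{\substack{j\text{ minus}\\j>c,\ j\neq d}}z_j.$$
Suppose $\rho_{H'}(f_HF_c)\neq0$. By \eqref{image} we have $c'\geq c$, and no variable indexed by $H'$ divides $f_H$. This forces $\{c',d'\}=\{c,d\}$ and $b'\geq b$, with $b'=b$ only if $H'=H$. List the quadruples by weakly decreasing $b$. Then each $\rho_{H'}$ kills the elements $f_HF_c$ for all earlier $H$. Put $Z=Z(\mu)$. Filtering by the ideals generated by these elements, or by their multiples by $z_Z$, gives
\begin{equation}\label{independent}
\begin{split}
\dim(\fff_\mu)&\geq\sum_H\dim\big(f_Hz_{K^c}A(\Gamma_{\mu\setminus H})\big),\\
\dim(z_Z\fff_\mu)&\geq\sum_H\dim\big(z_Zf_Hz_{K^c}A(\Gamma_{\mu\setminus H})\big).
\end{split}
\end{equation}

\emph{Step 3: the first inequality.} Fix $H$, write $\Gamma^\circ=\Gamma^\circ_{\mu\setminus H}$, and let $Q$ be the set of plus indices strictly between $b$ and $c$. It is a clique of $\Gamma^\circ$. For $Q'\subseteq Q$, form $\Gamma^{Q'}$ from $\Gamma^\circ$ by adding a root adjacent exactly to $Q'$. Listing this new vertex first shows that $\Gamma^{Q'}$ is chordal, with $w(\Gamma^{Q'})=|Q'|\,w(\Gamma^\circ)$.

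The monomial $f_Hz_{K^c}$ is squarefree, and it involves only variables $z_j$ with $|\mu_j|<\ell$ and $j\notin H\cup Q$. So it divides the product $\Delta$ attached to the deletion $\Gamma^Q\subseteq\Gamma_{\mu\setminus H}$. By Lemma \ref{deletion}, the ideal $f_Hz_{K^c}A(\Gamma_{\mu\setminus H})$ contains a submodule isomorphic to $A(\Gamma^Q)$. The term for $H$ in the first line of \eqref{independent} is therefore at least $\sum_{j\in Q}w(\Gamma^\circ)$.

Now sum over $\mu$. For each of the $\binom n5$ choices of $a<b<j<c<d$, the entries of $\mu$ on $H$ are fixed, $\mu_j=r$, and the other entries are arbitrary. By \eqref{count2}, each choice contributes $(\ell(n-4))^{n-5}$.

\emph{Step 4: the second inequality.} By Step 3, the term for $H$ in the second line of \eqref{independent} is at least $\dim(z_ZA(\Gamma^Q))$. We may assume $|Q|\geq2$. For $j\in Q$, let $A_j$ be the algebra of the graph $\Gamma^\circ$ with $j$ as its root, so that $z_j=0$ in $A_j$.

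Let $j\in Q'\subseteq Q$. By Lemma \ref{deletion}, $z_jA(\Gamma^{Q'})\cong A(\Gamma^{Q'\setminus\{j\}})$. If $\theta\in D(\Gamma^{Q'})$, then $z_j$ divides $\theta_j$, so setting $z_j=0$ in $\theta$ gives an element of the module $D$ for $\Gamma^\circ$ rooted at $j$. Hence $A(\Gamma^{Q'})/(z_j)$ surjects onto $A_j$. The rank of a linear operator is at least the sum of its ranks on an invariant subspace and on the quotient. Removing the elements of $Q$ one at a time, we obtain
$$\dim(z_ZA(\Gamma^Q))\geq\sum_{j\in Q}\dim(z_ZA_j).$$
Every element of $Z$ is adjacent to $j$ and lies outside $Q$. Delete all edges at $j$ except those joining it to the clique $Q\setminus\{j\}$. The resulting graph is chordal, and $z_Z$ divides the corresponding product $\Delta$. So Lemma \ref{deletion} gives
$$\dim(z_ZA_j)\geq(|Q|-1)\,w(\Gamma^\circ\setminus j)=\sum_{j'\in Q\setminus\{j\}}w(\Gamma^\circ\setminus j).$$
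Sum over $\mu$ as before. There are $2\binom n6$ choices of $H$ together with an ordered pair of distinct indices $j,j'$ between $b$ and $c$. By \eqref{count2}, each contributes $(\ell(n-5))^{n-6}$.
\end{proof}

\subsection{Proof of Theorem \ref{precise}(b)}
Take $r=1$. By Lemma \ref{extra}, each $F_c$ lies in $J_\mu(I_L)$, so $\fff_\mu\subseteq J_\mu(I_L)/J_\mu(I_W)$. Now apply \eqref{error} and the first inequality of Proposition \ref{large}. This also completes the proof of Theorem \ref{main}.\qed

\subsection{Proof of Theorem \ref{precise}(c)}
Let $W=G(\ell,m,n)$ with $m>1$, take $r=\ell/m$, and define the cuts $(T^c,K^c,B^c)$ as in \ref{propagation}. Let $\fff'_\mu$ be the ideal of $\CC[z]/J_\mu(I_W)$ generated by the $F(T^c,K^c)$. By Lemma \ref{extra}, it is contained in $J_\mu(I_L)/J_\mu(I_W)$.

Let $k\in Z=Z(\mu)$. Setting $x_k=y_k=0$ kills every monomial whose weight has non-zero $k$th entry. By the description of the invariants above, it therefore maps $I_W$ into $I_{W'}$, where $W'=G(\ell,1,n-1)$ acts on the remaining variables. By Lemma \ref{product}, setting $z_k=0$ defines a surjection
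$$\pi_k:\CC[z]/J_\mu(I_W)\longrightarrow\CC[z_j\ |\ j\neq k]/J_{\mu\setminus k}(I_{W'}).$$
Since $k\in K^c$, this map sends $F(T^c,K^c)$ to the element $F_c$ for the weight $\mu\setminus k$. So $\pi_k$ maps the ideal $z_{Z\setminus\{k\}}\fff'_\mu$ onto $z_{Z(\mu\setminus k)}\fff_{\mu\setminus k}$, whereas $\pi_{k'}$ kills it for every other $k'\in Z$. Hence
$$\dim(\fff'_\mu)\geq\sum_{k\in Z(\mu)}\dim\big(z_{Z(\mu\setminus k)}\fff_{\mu\setminus k}\big).$$
Summing over $\mu$, and using \eqref{error} and the second inequality of Proposition \ref{large} in rank $n-1$, we get
$$\epsilon(W)\geq2n\binom{n-1}6(\ell(n-6))^{n-7}=14\binom n7(\ell(n-6))^{n-7}.$$
This proves Theorem \ref{precise}, and with it Theorem \ref{general}.\qed

\end{document}
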